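# Time-reversal symmetry and nowhere-continuous covariant Lyapunov vectors for a simple particle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that local covariant Lyapunov exponents are discontinuous transverse to the phase flow. Here we prove this, in its most extreme form, for the kicked rotor at every sufficiently large kick strength. On almost every straight line of any given direction, and in every segment that meets the chaotic sea in positive length, the two covariant vectors come arbitrarily close to any prescribed pair of directions. The vectors and their local exponents are therefore nowhere continuous on the sea, and near each of its points the exponents independently fill the whole range allowed by the Jacobian. For general flows, in or out of equilibrium, we also show that a covariant vector is continuous either almost everywhere or almost nowhere. In the second case the mean oscillation of its local exponent is at least the adjacent gap in the Lyapunov spectrum.

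## I. Introduction

Covariant Lyapunov vectors identify the directions in which perturbations grow at the rates given by the Lyapunov spectrum [1,2]. Their momentary growth rates, the local exponents, are functions of the phase point. Bosetti, Posch, Dellago and Hoover [3] examined these functions for simple time-reversible models. They demonstrated that time reversal exchanges the covariant exponents, but not the Gram-Schmidt exponents. For a doubly-thermostated oscillator they also found numerically that the covariant exponents have singularities on many scales along a straight line transverse to the flow.

Related observations exist for the Lorentz gas [4], a pendulum on a spring [5] and other oscillators [6,7]. The covariant vectors of the kicked rotor have been mapped numerically as well [8]. Finite samples cannot tell, however, whether the singularities have finite size or whether they occur at typical points.

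The rigorous results known to us do not decide this either. The vectors are Hölder continuous on compact sets of nearly full measure [9]. There are nonuniformly hyperbolic maps for which they are continuous except at finitely many points [10]. For the rotor, tangencies between stable and unstable curves are known for invariant sets of zero area [11], and for finite-time approximations of the vectors [12].

We answer both questions for the rotor. Its covariant vectors are discontinuous at *every* point of its chaotic sea, with *all* pairs of directions as limiting values, and this remains true along almost every straight line. To our knowledge, this is the first proof that the local exponents of a smooth particle model are discontinuous throughout a chaotic sea. The proof combines time-reversal symmetry with a recent lower bound on the entropy due to Slijepčević [13], which builds on the proof of positive entropy in Ref. [14].

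Section II contains the definitions and a zero-one law for arbitrary stationary states. The rotor is treated in Section III, with the main result stated as Theorem 2. In Section IV we discuss what remains open for thermostated systems.

## II. Covariant Lyapunov vectors and local Lyapunov exponents

Consider smooth equations of motion $\dot\Gamma=F(\Gamma)$ in $\mathbb R^D$, where some coordinates may be periodic. We denote the flow, assumed to exist for all times, by $\phi^t$, and the Jacobian by $\mathcal J=\partial F/\partial\Gamma$. A stationary state is an ergodic invariant probability measure $\mu$ with $\langle\|\mathcal J\|\rangle<\infty$. It need not have a density.

Let $\lambda_\ell$ be a nondegenerate exponent. Oseledec's theorem [1] provides, almost everywhere and up to sign, a covariant unit vector $v^\ell(\Gamma)$ with growth rate $\pm\lambda_\ell$ for $t\to\pm\infty$. Its local exponent is

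$$\Lambda_\ell=v^\ell\cdot\mathcal J v^\ell,\qquad \langle\Lambda_\ell\rangle=\lambda_\ell .$$

Since $v^\ell$ is defined only almost everywhere, continuity must be understood in a way that ignores null sets. We call $e$ a *limiting direction* of $v^\ell$ at $\Gamma$ if

$$\mu\{\Gamma'\in U:\ v^\ell(\Gamma')\in A\}>0$$

for all neighborhoods $U$ of $\Gamma$ and $A$ of $e$. For $\Gamma$ in the support of $\mu$, these directions form a nonempty compact set $\mathcal K_\ell(\Gamma)$. The vector is *continuous* at $\Gamma$ if this set has only one element. The limiting values of $\Lambda_\ell$ are the numbers $e\cdot\mathcal J(\Gamma)e$ for unit vectors $e\in\mathcal K_\ell(\Gamma)$. The largest minus the smallest is the *oscillation* $\omega_\ell(\Gamma)$.

A point is called *typical* if the forward time averages of $\|\mathcal J\|$ and of all bounded continuous functions converge to their $\mu$-averages.

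**Theorem 1.** *Exactly one of the following holds.*

*(a) Both $v^\ell$ and $\Lambda_\ell$ are continuous at almost every point.*

*(b) The vector $v^\ell$ is discontinuous at almost every point, and*

$$\langle\omega_\ell\rangle\ \ge\ \min_{j\ne\ell}|\lambda_j-\lambda_\ell| . \tag{1}$$

*Case (b) holds if, for a single typical point $\Gamma$ and some $e\in\mathcal K_\ell(\Gamma)$, the rate $t^{-1}\ln\|D\phi^te\|$ does not tend to $\lambda_\ell$ as $t\to+\infty$.*

*Proof.* We use the classical device of lifting $\mu$ to the space of directions. Let $\hat\mu$ be the image of $\mu$ under $\Gamma\mapsto(\Gamma,v^\ell(\Gamma))$. Its support consists of the pairs $(\Gamma,e)$ with $e\in\mathcal K_\ell(\Gamma)$. This support is invariant under the tangent flow and contains $(\Gamma,v^\ell(\Gamma))$ for almost every $\Gamma$. The continuity points of $v^\ell$ thus form an invariant set, which has measure one or zero. Measure one gives (a).

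If the measure is zero, almost every $\mathcal K_\ell(\Gamma)$ contains a direction $e\neq v^\ell$. By invariance,

$$\big|\ln\|D\phi^te\|-\ln\|D\phi^tv^\ell\|\big|\le\Big|\int_0^t\omega_\ell(\phi^{t'}\Gamma)\,dt'\Big| .$$

The vector $e$ has a component with some exponent $\lambda_j\ne\lambda_\ell$. Divide by $|t|$, and let $t\to+\infty$ if $\lambda_j>\lambda_\ell$ and $t\to-\infty$ otherwise. The ergodic theorem gives Eq. (1).

For the last statement, suppose that (a) holds. Then $\hat\mu$ is the only probability measure on its own support that projects to $\mu$. For typical $\Gamma$ and $e\in\mathcal K_\ell(\Gamma)$, the time-averaged distribution of the orbit of $(\Gamma,e)$ must therefore converge to $\hat\mu$. The function $e\cdot\mathcal Je$ is dominated by $\|\mathcal J\|$, whose averages converge. Hence its time average, which equals $t^{-1}\ln\|D\phi^te\|$, tends to $\lambda_\ell$. ∎

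Local exponents depend on the metric [3], but the alternative in Theorem 1 does not. No smooth change of metric that preserves the global exponents can reduce the mean oscillation below the bound (1).

## III. Kicked rotor

### A. Description of the model

The rotor is a particle on a circle, which moves freely and receives one impulse per unit time:

$$p_{n+1}=p_n+k\sin2\pi q_n,\qquad q_{n+1}=q_n+p_{n+1}. \tag{2}$$

This is the standard map. Both variables are taken modulo one, and the equilibrium measure is the area $m$.

The abruptness of the kicks is immaterial. Equation (2) is also the period map of the smooth, reversible Hamiltonian $g_1(t)p^2/2+g_2(t)(k/2\pi)\cos2\pi q$. Here $g_1$ and $g_2$ are even periodic pulses of unit area and disjoint support, centered at half-integer and integer times. The $(q,p)$ plane is a section transverse to this flow.

It is convenient to use $\Gamma=(x,y)=(q_0,q_{-1})$, which depends linearly on $(q_0,p_0)$. Then $f^n\Gamma=(q_n,q_{n-1})$, with

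$$f(x,y)=(\psi(x)-y,\ x),\qquad \psi(x)=2x+k\sin2\pi x .$$

We lift maps and sets periodically to the plane whenever needed. Two involutions conjugate $f$ to $f^{-1}$,

$$R(x,y)=(y,x),\qquad I(x,y)=(\psi(y)-x,\ y).$$

They reverse the motion between two kicks and at a kick, respectively.

Put $K=2\pi k$, $M=K+4$ and $V(x)=\psi'(x)=2+K\cos2\pi x$. In the maximum norm $|\cdot|$ we have $\|Df^{\pm1}\|\le M$, and $|V'|\le7M$. A tangent vector $\mathbf u_n=(u_n,u_{n-1})$ evolves according to

$$u_{n+1}+u_{n-1}=V(q_n)u_n . \tag{3}$$

Let $\wedge$ denote the determinant of two vectors. For solutions $u,u'$ along two orbits $q,q'$, Eq. (3) gives

$$\mathbf u_{n+1}\wedge\mathbf u'_{n+1}-\mathbf u_n\wedge\mathbf u'_n=[V(q_n)-V(q'_n)]\,u_nu'_n . \tag{4}$$

The letter $w$ is reserved for the solution with $\mathbf w_0=(1,0)$. It obeys $|\mathbf w_n|\le M^n$.

### B. Global properties

The Lyapunov exponents are $\pm\lambda(\Gamma)$. Where $\lambda>0$, there are an unstable vector $v^1$ and a stable vector $v^2$, which both reversals interchange. By Pesin's formula [15], the entropy is $h=\int\lambda\,dm$. Slijepčević [13] proved that

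$$\ln M-2^{430}\le h\le\ln M\qquad\text{for all } k\ge\exp(2^{50000}). \tag{5}$$

This is our only input beyond classical results, and we need much less, namely

$$M\ge10^7,\qquad \kappa\equiv1-h/\ln M\le 1/100 . \tag{6}$$

**Theorem 2.** *Suppose that (6) holds, as it does for every $k\ge\exp(2^{50000})$. Then $f$ has an ergodic component $\Omega$ of area at least $1-10\kappa$, with $\lambda>0$, for which the following is true.*

*Fix any direction in the plane. On almost every straight line with that direction, for every segment $J$ that meets $\Omega$ in positive length and all nonempty open sets of directions $A$ and $B$, the set*

$$\{\Gamma\in J\cap\Omega:\ v^1(\Gamma)\in A,\ v^2(\Gamma)\in B\}$$

*has positive length.*

We refer to $\Omega$ as the chaotic sea. The proof occupies the next three subsections. We first construct long stable curves that cover most of the torus. Their images under time reversal are folded unstable curves. Both families are so abundant that many folds must touch stable curves. Finally, we transport these tangencies to a prescribed location.

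Throughout, $r=M^{-9/10}$ and $\epsilon=10^{-3}$. From (6),

$$4r\le\epsilon,\qquad 224Mr^2\le\epsilon,\qquad M^2r^3<1,\qquad M^3r^4<1 .$$

### C. Stable curves

That large exponents produce long invariant curves is familiar for this map [16], and finite-time versions appear in Refs. [13,14]. We derive the form needed here.

Let $P_c$ be the closed set of points for which Eq. (3) has a solution with

$$u_{-1}=1,\qquad |u_n|\le c\,r^{n+1}\quad(n\ge0).$$

From now on, $u$ denotes this solution. On $P_4$ we have $\mathbf w_n\wedge\mathbf u_n=1$, and hence

$$M^{-n}\le|\mathbf u_n|\le4r^n,\qquad r^{-n}/8\le|\mathbf w_n|\le M^n . \tag{7}$$

**Lemma 1.** *We have $m(P_1)\ge1-10\kappa$. On $P_4$ the solution $u$ is unique, and the slope $s=u_0$ satisfies $|s|\le\epsilon$ and $|s(\Gamma)-s(\Gamma')|\le\epsilon|\Gamma-\Gamma'|$.*

*Proof.* Define $g=1+\log_M(|Df\,v^2|/|v^2|)$ where $\lambda>0$, and $g=1$ elsewhere. Then $g\ge0$ and $\int g\,dm=\kappa$. By the maximal ergodic inequality, outside a set of area $10\kappa$ all forward averages of $g$ are at most $1/10$.

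At such a point $\lambda>0$ and $|Df^nv^2|\le r^n|v^2|$ for all $n\ge0$. The case $n=1$ shows that the second component of $v^2$ is the larger one. Normalizing it to one shows that the point lies in $P_1$.

For $\Gamma,\Gamma'\in P_4$ we sum Eq. (4) over $n\ge0$, using $|q_n-q'_n|\le M^n|\Gamma-\Gamma'|$:

$$|s-s'|\le112\sum_{n\ge0}(Mr^2)^{n+1}|\Gamma-\Gamma'|\le\epsilon|\Gamma-\Gamma'| .$$

The choice $\Gamma=\Gamma'$ gives uniqueness. Finally, $|s|\le4r\le\epsilon$. ∎

**Lemma 2.** *Through every $(x,y)\in P_1$ passes a curve $\gamma(t)=(x+\xi_0(t),y+t)$, $|t|\le2$, which lies in $P_4$ and has the tangent $(s,1)$ everywhere. In particular,*

$$|f^n\gamma(t)-f^n\gamma(t')|\le4r^n|t-t'| . \tag{8}$$

*Proof.* The sequence $q_n+\xi_n$ is an orbit if

$$\xi_{n+1}+\xi_{n-1}-V(q_n)\xi_n=N_n\equiv\psi(q_n+\xi_n)-\psi(q_n)-V(q_n)\xi_n$$

for $n\ge0$. Since $\mathbf w_n\wedge\mathbf u_n=1$, this equation and the condition $\xi_{-1}=t$ follow from

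$$\xi_n=tu_n-u_n\sum_{j=0}^{n}w_jN_j-w_n\sum_{j>n}u_jN_j . \tag{9}$$

We allow complex $|t|\le3$ and complex sequences with $\|\xi\|\equiv\sup_{n\ge0}r^{-n-1}|\xi_n|\le4$. The bound $|\psi''|\le7M$ still holds at these arguments, so

$$|N_j(\xi)-N_j(\xi')|\le28Mr^{2j+2}\|\xi-\xi'\| .$$

Each of the two sums

$$|u_n|\sum_{j\le n}|w_j|Mr^{2j+2},\qquad |w_n|\sum_{j>n}|u_j|Mr^{2j+2}$$

is at most $2Mr^2\,r^{n+1}$. The right-hand side of Eq. (9) therefore has Lipschitz constant at most $112Mr^2<1/4$, and it maps the ball $\|\xi\|\le4$ into itself.

Its fixed point is holomorphic in $t$, real for real $t$, and zero for $t=0$. Cauchy's estimate gives $|\partial_t\xi_n|\le4r^{n+1}$ for $|t|\le2$. The sequence $\partial_t\xi_n$ solves Eq. (3) along the displaced orbit, with $\partial_t\xi_{-1}=1$. This proves all assertions. ∎

Next we label these curves. The formula $\inf_{\Gamma'\in P_4}[s(\Gamma')+\epsilon|\Gamma-\Gamma'|]$, truncated to $[-\epsilon,\epsilon]$, extends $s$ to a periodic $\epsilon$-Lipschitz function on the plane.

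Let $y_*$ be the zero of $V$ in $(1/4,1/2)$, and let $\Pi$ be the strip $|y-y_*|\le1$. For $\Gamma\in\Pi$, the *label* $\alpha(\Gamma)$ is the value at $y_*$ of the solution of $dx/dy=s(x,y)$ through $\Gamma$. In $\Pi$, Gronwall's inequality limits the change in horizontal distance between two solutions to a factor $e^{\pm\epsilon}$. Together with $|s|\le\epsilon$ this gives

$$|\alpha(\Gamma)-x|\le\epsilon,\qquad |\alpha(\Gamma)-\alpha(\Gamma')-(x-x')|\le3\epsilon|\Gamma-\Gamma'| . \tag{10}$$

Put $S=\alpha(P_1\cap\Pi)$ and $\mathcal S=\alpha^{-1}(S)$. By Lemma 2, $\mathcal S$ is a union of stable curves that cross $\Pi$ and lie in $P_4$. Some horizontal line meets $P_1$ in length at least $0.9$ per period. By Eq. (10), the periodic set $S$ therefore has measure at least $0.89$ per period.

**Lemma 3.** *The set $\Omega=\bigcup_{n\in\mathbb Z}f^n\mathcal S$, projected to the torus, is an ergodic component with $\lambda>0$ and $m(\Omega)\ge1-10\kappa$. Up to a null set, $R\Omega=\Omega$.*

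*Proof.* We use Hopf's argument. On the square $\Pi\cap R\Pi$, the map

$$\Gamma\mapsto(a,b)=(\alpha(\Gamma),\alpha(R\Gamma)) \tag{11}$$

differs from the identity by a map of size at most $\epsilon$ and Lipschitz constant at most $3\epsilon$. It is therefore bi-Lipschitz, and by the contraction principle its image contains the central unit square.

For $a,b\in S$, the forward time average of a continuous function depends only on $a$, by Eq. (8). The backward average depends only on $b$, by time reversal. The two agree almost everywhere, so by Fubini's theorem they are almost everywhere constant on $\mathcal S$. The same then holds on $\Omega$, which proves ergodicity.

Equation (7) gives $\lambda>0$, and $\Omega\supset P_1$ gives the area. The set $R\Omega$ is also an ergodic component, and two different components cannot both have area above $1/2$. ∎

### D. Tangencies

If $I\Gamma\in\mathcal S$, time reversal turns the contracted vector $(s(I\Gamma),1)$ into the vector $(V(y)-s(I\Gamma),1)$ at $\Gamma$, which is contracted backward in time. Thus, at almost every point with $\Gamma\in\mathcal S$ and $I\Gamma\in\mathcal S$,

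$$v^2\parallel\mathbf u_0,\qquad v^1\parallel\mathbf u_0+\Delta\,\mathbf w_0,\qquad \Delta(\Gamma)\equiv V(y)-s(\Gamma)-s(I\Gamma). \tag{12}$$

A zero of $\Delta$ in $\mathcal S\cap I\mathcal S$ is a tangency between a stable and an unstable curve.

Let $\Sigma$ be the thin strip around $y=y_*$ in which $|V(y)|\le1$. There $-V'\ge6K$, and $I$ maps $\Sigma$ to itself with Lipschitz constant at most $2$.

In the coordinates $(x,V(y))$ on $\Sigma$, the map $(\alpha,\Delta)$ differs from the identity by a map of size at most $2\epsilon$ and Lipschitz constant at most $3\epsilon$. It therefore has a bi-Lipschitz inverse $Z(a,d)$, defined for all real $a$ and $|d|\le1/2$. The label of the reversed point,

$$b(a,d)=\alpha(IZ(a,d)),$$

is a Lipschitz function of $(a,d)$.

**Lemma 4.** *For $Z(a,d)=(x,y)$ and $Z(a',d)=(x',y')$ with $a\neq a'$,*

$$|y-y'|\le\epsilon|x-x'|,\qquad 0.99\le\frac{|b(a,d)-b(a',d)|}{|a-a'|}\le1.01 . \tag{13}$$

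*The set $S_0=\{a\in S:\ b(a,0)\in S\}$ has measure at least $3/4$ per period.*

*Proof.* Equality of the two values of $\Delta$ gives $6K|y-y'|\le3\epsilon\max(|x-x'|,|y-y'|)$, and hence the first inequality. By Eq. (10), $|a-a'|/|x-x'|$ lies between $1-3\epsilon$ and $1+3\epsilon$.

Since $|\psi'|\le1$ in $\Sigma$, the horizontal distance of the reversed points is $|x-x'|$ up to a factor between $1-\epsilon$ and $1+\epsilon$. Applying Eq. (10) to these points gives the second inequality.

Moreover, $b(a+1,0)=b(a,0)-1$, so $b(\cdot,0)$ is a homeomorphism of the circle. The complement of $S_0$ thus has measure at most $0.11+0.11/0.99<1/4$. ∎

Intersecting two Cantor sets along a line of tangencies is Newhouse's idea [17], which Duarte applied to this map [11]. In those works the sets are null and one uses their thickness. Here they have large measure, so the tangencies involve a positive fraction of all stable curves.

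By Lebesgue's density theorem and Egorov's theorem, we can fix a periodic set $T\subset S_0$ of positive measure such that

$$\operatorname{meas}\big([c-\rho,c+\rho]\setminus S\big)=o(\rho)\qquad(\rho\to0), \tag{14}$$

uniformly for $c=a$ and $c=b(a,0)$ with $a\in T$. The chart (11) shows that

$$\mathcal V=\{\Gamma\in\Pi\cap R\Pi:\ \alpha(\Gamma)\in T,\ \alpha(R\Gamma)\in S\}$$

has positive area.

To treat lines of every direction, we need one more fact.

**Lemma 5.** *For each direction $e$, the points of $\Omega$ with $v^1\parallel e$ have zero area.*

*Proof.* Otherwise, Poincaré recurrence gives some $j\ge1$ for which $e\wedge Df^je=0$ on a set of positive area. By analyticity this holds everywhere.

At the fixed points $(0,0)$ and $(1/2,1/2)$, the matrix $Df$ has real eigenvalues of different modulus. So $e$ is an eigenvector of $Df$ at both points. These eigenvectors are $(\nu,1)$, with $\nu+1/\nu=2+K$ at the first point and $\nu+1/\nu=2-K$ at the second. This is a contradiction. ∎

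### E. Singularities of the covariant vectors

The central step is to show that $v^1$ can be steered into any direction, while the position and $v^2$ hardly change.

**Lemma 6.** *Let $\chi$ be a nonzero linear function on the plane, $Y\subset\mathbb R$ a measurable set, $U$ an open set, and $W=U\cap\chi^{-1}(Y)$. Let $A$ and $B$ be nonempty open sets of directions. If $v^2\in B$ on a subset of $W\cap\Omega$ of positive area, then $v^1\in A$ and $v^2\in B$ hold together on a subset of $W\cap\Omega$ of positive area.*

*Proof.* By the density theorem, Lemma 5 and ergodicity, there is an Oseledec-regular point $\Gamma_*\in W\cap\Omega$ with the following properties:

- $v^2(\Gamma_*)\in B$ and $\chi(v^1(\Gamma_*))\ne0$;
- $\chi(\Gamma_*)$ is a density point of $Y$;
- for infinitely many $n>0$, $f^{-n}\Gamma_*$ coincides on the torus with a point $\Gamma_n\in\mathcal V$.

We let $n\to\infty$ along these times, choosing the lift of $f^n$ that maps $\Gamma_n$ to $\Gamma_*$. Constants $C$ may depend on $k$ and on the data fixed so far, but not on $n$.

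Let $e^1,e^2$ be the covariant vectors at $\Gamma_*$, scaled so that $|e^1|=1$ and $e^1\wedge e^2=1$. The vectors $e^2+c\,e^1$ run through all directions except that of $e^1$. Hence there are $c_1<c_2$ such that $e^2+c\,e^1\in A$ for all $c\in[c_1,c_2]$.

The stable curve through $\Gamma_n$ has the label $a_n=\alpha(\Gamma_n)\in T$ and contains the tangency point $\zeta_n=Z(a_n,0)$. Put

$$L_n=|\mathbf w_n(\zeta_n)|,\qquad \rho_n=r^n/L_n,$$

and consider the box

$$Q_n=\{Z(a,d):\ |a-a_n|\le\rho_n,\ c_1\le L_n^2d\le c_2\}.$$

Equation (7) gives $L_n^{-2}\le8\rho_n$ and $\rho_n\le8r^{2n}$. Thus $Q_n$ lies in a ball of radius $C\rho_n\le Cr^{2n}$ around $\zeta_n$.

*Step 1: The derivative is nearly constant on the box.* Replacing the $n$ factors of $Df^n$ one at a time, we find for $\Gamma$ in this ball

$$\|Df^n(\Gamma)-Df^n(\zeta_n)\|\le7M^{2n}|\Gamma-\zeta_n|\le C(M^2r^3)^nL_n=o(L_n). \tag{15}$$

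*Step 2: The directions at time $n$.* Let $\Gamma\in Q_n\cap\mathcal S$ or $\Gamma=\zeta_n$. Comparing first $\Gamma$ with $\zeta_n$, and then $\zeta_n$ with $\Gamma_n$ by Eq. (8), we obtain

$$|q_j(\Gamma)-q_j(\Gamma_n)|\le C(M^jr^{2n}+r^j)\qquad(j\ge0).$$

We sum Eq. (4) over $j\ge n$ for $u$, and over $0\le j<n$ for $w$:

$$|\mathbf u_n(\Gamma)\wedge\mathbf u_n(\Gamma_n)|\le C(M^nr^{4n}+r^{3n}),$$

$$|\mathbf w_n(\Gamma)\wedge\mathbf w_n(\Gamma_n)|\le C(M^{3n}r^{2n}+M^{2n}r^n).$$

After division by the lower bounds in Eq. (7), the sines of both angles are at most $C[(M^3r^4)^n+(M^2r^3)^n]$, which tends to zero.

The vector $\mathbf u_n(\Gamma_n)$ is parallel to $e^2$. Since $R\Gamma_n\in\mathcal S$, the unstable direction at $\Gamma_n$ is $(1,\sigma)$ with $|\sigma|\le\epsilon$. At any point of $\mathcal S$ we have

$$Df^n(1,\sigma)=(1-\sigma s)\,\mathbf w_n+\sigma\,\mathbf u_n . \tag{16}$$

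At $\Gamma_n$ the left-hand side is parallel to $e^1$. By Eq. (7), the direction of $\mathbf w_n(\Gamma_n)$ therefore tends to that of $e^1$.

The length of $\mathbf w_n(\Gamma)$ is fixed by Eq. (15), and that of $\mathbf u_n(\Gamma)$ by $\mathbf w_n\wedge\mathbf u_n=1$. Uniformly in $\Gamma$, and with a common sign that depends only on $n$,

$$\mathbf w_n(\Gamma)=\pm L_n[e^1+o(1)],\qquad \mathbf u_n(\Gamma)=\pm L_n^{-1}[e^2+o(1)] . \tag{17}$$

*Step 3: Steering.* Consider points $\Gamma=Z(a,d)\in Q_n$ with $a\in S$ and $b(a,d)\in S$. For almost all of them, $f^n\Gamma\in\Omega$ and Eqs. (12) and (17) give

$$v^2(f^n\Gamma)\parallel e^2+o(1),\qquad v^1(f^n\Gamma)\parallel \mathbf u_n+d\,\mathbf w_n\parallel e^2+(L_n^2d)\,e^1+o(1).$$

For large $n$ these directions lie in $B$ and $A$, respectively.

*Step 4: Most points of the box qualify.* Equations (15) and (16) imply $\|Df^n\|\le CL_n$ on the ball. With Eq. (8), it follows that $f^nQ_n$ lies within $Cr^n$ of $\Gamma_*$, and so in $U$ for large $n$.

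Now fix an admissible $d$, and let $a$ vary over $[a_n-\rho_n,a_n+\rho_n]$. There are three exceptional sets.

- The values $a\notin S$ have measure $o(\rho_n)$, by Eq. (14).
- The values with $b(a,d)\notin S$ have measure $o(\rho_n)$, by Eqs. (13) and (14), because $|b(a,d)-b(a_n,0)|\le C\rho_n$.
- The values with $\chi(f^nZ(a,d))\notin Y$ also have measure $o(\rho_n)$, as we now show.

By Eq. (13), $Z(a,d)-Z(a',d)=(x-x')(1,\sigma)$ with $|\sigma|\le\epsilon$. Equations (15)–(17) give

$$f^nZ(a,d)-f^nZ(a',d)=\pm(x-x')L_n[(1-\sigma s)\,e^1+o(1)] .$$

Since $\chi(e^1)\ne0$, the function $a\mapsto\chi(f^nZ(a,d))$ expands all distances by a factor of at least $L_n/C$. Its values lie within $Cr^n$ of $\chi(\Gamma_*)$, where the complement of $Y$ has measure $o(r^n)$. The preimage of this complement has measure $o(r^n/L_n)=o(\rho_n)$, as claimed.

All estimates are uniform in $d$. For large $n$, the remaining pairs $(a,d)$ thus form a set of positive measure. Its image under $f^n\circ Z$ has positive area, lies in $W\cap\Omega$, and satisfies the conclusion of Step 3. ∎

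*Proof of Theorem 2.* The component $\Omega$ is that of Lemma 3. The reversal $R$ is linear, preserves $\Omega$, and exchanges $v^1$ and $v^2$. So Lemma 6 also holds with the two vectors interchanged.

Let the given lines be the level sets of $\chi$. Choose $U$, $A$ and $B$ from countable bases of open sets, and put

$$G=\{\Gamma\in U\cap\Omega:\ v^1\in A,\ v^2\in B\}.$$

Let $Y$ be the set of levels whose line meets $U\cap\Omega$ in positive length, but $G$ in zero length.

Suppose that $Y$ has positive measure. Then $W\cap\Omega$ has positive area. The interchanged lemma, with no restriction on $v^1$, shows that $v^2\in B$ on a part of positive area. Lemma 6 itself then shows that $W\cap G$ has positive area, contrary to Fubini's theorem and the definition of $Y$.

Hence $Y$ is null. Discarding these countably many null sets of lines proves the theorem. ∎

### F. Local Lyapunov exponents

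Fix any continuous metric, and let $\sigma_-(\Gamma)\le\sigma_+(\Gamma)$ be the singular values of $Df$. The local exponents for one period are

$$\Lambda_\ell=\ln\big(\|Df\,v^\ell\|/\|v^\ell\|\big),\qquad \ell=1,2 .$$

Limiting values are defined as in Section II, with area on $\Omega$ in place of $\mu$, or with length when we restrict to a line.

**Corollary.** *Assume (6). At every point $\Gamma$ of the support of $m|_\Omega$, all pairs of directions are limiting values of $(v^1,v^2)$. The limiting values of $(\Lambda_1,\Lambda_2)$ fill the square*

$$[\ln\sigma_-(\Gamma),\ \ln\sigma_+(\Gamma)]^2 . \tag{18}$$

*The same holds along almost every line of any given direction.*

*In the Euclidean metric of the $(q,p)$ plane, both exponents have oscillation at least $\ln2$ at each of these points. Their graphs over each segment in Theorem 2 have box-counting dimension two.*

*Proof.* The statement on directions is Theorem 2, combined with Fubini's theorem for the planar version. The logarithmic stretching factor is a continuous function of point and direction, with range $[\ln\sigma_-,\ln\sigma_+]$ at a fixed point of phase space. This gives (18).

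The Jacobian of Eq. (2) has unit determinant and maps $(0,1)$ to $(1,1)$. In the Euclidean metric, therefore, $\sigma_+=1/\sigma_-\ge\sqrt2$. The closure of each graph then contains the product of a set of positive length with an interval of length $\ln2$, and so has positive area. ∎

No tangent vector can be stretched by a factor outside $[\sigma_-,\sigma_+]$, so the corollary is optimal. It also extends to the instantaneous exponents between kicks. Free flight is a linear shear, and the exponent of a unit vector is then $\delta q\,\delta p$. The limiting values of the two exponents fill $[-1/2,1/2]^2$.

The failure of time-reversal symmetry for the Gram-Schmidt (GS) exponents, observed in Ref. [3], takes an extreme form here. The first GS vector is $v^1$ forward in time and $v^2$ backward in time. Over the same time step,

$${}^{(+)}\Lambda_1^{\rm GS}=\Lambda_1,\qquad {}^{(-)}\Lambda_1^{\rm GS}=-\Lambda_2 .$$

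Their limiting values again fill a square. Thus no continuous relation constrains the forward and backward GS exponents, even in an arbitrarily small region of the sea. Likewise, the angle between the covariant vectors comes arbitrarily close to every value, including zero, in every such region.

## IV. Concluding remarks

Nowhere-continuity is compatible with the regularity on large compact sets found in Ref. [9] and in Lemma 1. The sets $f^nQ_n$, on which the unstable vector is steered, have a thickness of order $L_n^{-3}$. They come arbitrarily close to almost every point of the sea, but shrink exponentially with $n$. This suggests why a finite grid shows spikes on many scales rather than a filled band.

The authors of Ref. [3] attributed the singularities to bifurcations in the history of a trajectory. For the rotor, the proof identifies a sufficient mechanism. The singularities of $v^1$ are produced by near-tangencies in the past, and those of $v^2$ by near-tangencies in the future.

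The enormous threshold on $k$ comes entirely from the bound (5). Any proof of $h\ge0.99\ln M$ for smaller $M\ge10^7$ extends Theorem 2 without further work.

We have not proved the analogue of Theorem 2 for the doubly-thermostated oscillator, for which we do not know a proof even of $\lambda_1>0$ in the physical stationary state. Theorem 1 does apply to its stationary states, including the driven ones that the line scans of Ref. [3] could not reach. If there is a single positive exponent and the measure has positive densities along unstable curves, all tangents of typical unstable curves are limiting directions of $v^1$. One tangency with the stable manifold of a typical trajectory then forces $v^1$ to be discontinuous almost everywhere, with the bound (1). Establishing such a tangency for a thermostated flow remains open.
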